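\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\lr}{\succsim_{LR}}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Cov}{Cov}

\title{\scshape Certification and discrimination:\\ a Blackwell theorem for pay gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two equally skilled populations are paid differently because firms hold different prior beliefs about them. Which changes of information are certain to narrow the gap? The answer is \emph{certification}: each new signal must either reveal the worker's skill or be bad news. A change that narrows the gap at all monotone firms must be a certification, and every certification narrows the gap at all firms whose tasks form a job ladder. Under a monotone-likelihood-ratio condition, I obtain exact characterizations for both classes of firms. I also show that the worst-case factor by which a change multiplies the gap at job ladders is a ratio of false-positive rates. Finally, certifying tests are exactly those under which Arrow's self-fulfilling discrimination is impossible.
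\end{abstract}

\section{Introduction}

A standard remedy for statistical discrimination is to tell employers more about individual workers. If group membership matters only as a proxy for skill, the argument goes, then better evidence about skill should make it matter less. Empirical work runs the argument in reverse, reading a gap that shrinks with information as a sign of belief-based discrimination (Bohren, Imas and Rosenberg, 2019).

Escud\'e, Onuchic, Sinander and Valenzuela-Stookey (2026, henceforth EOSV) show that the argument is unreliable once firms use information to assign workers to tasks. They give two sufficient conditions for new information to narrow the pay gap. One requires that it change nobody's task, and the other that it be nearly perfect. Both depend on the firm and on its beliefs, which a regulator is unlikely to know. This leaves open which information policies can be relied on.

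In this paper, I characterize those policies. Blackwell (1953) found the changes of information that benefit every decision-maker. I find the changes that narrow every pay gap.

To see what matters, suppose that workers are either skilled or unskilled, and compare two tests. The first gives a certificate to half of the skilled workers. The second exposes half of the unskilled. A worker whose skill is revealed is paid the same in either population, so the remaining gap comes from everyone else. Under the first test, these other workers look worse than before. They move to tasks in which skill matters less, and so does the firm's prior. Under the second test they look better. They are promoted to tasks in which skill matters more, while their skill is still in doubt. The second test can therefore widen the gap.

Call a change of information a \emph{certification} if each new signal either reveals skill or is weakly bad news relative to the signal it replaces. My main result, Theorem~\ref{th:main}, covers any finite set of skill types and any two signal structures. If a change narrows the gap at every monotone firm, whenever the disfavored population is weakly under-perceived, then it is a certification. Conversely, a certification narrows all such gaps at every firm whose tasks can be ranked by their sensitivity to skill, as on a job ladder.

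When signals are ordered by likelihood ratio, the characterizations are exact. The certifications are precisely the changes that narrow all gaps at job ladders. More generally, the largest factor by which \emph{any} change can multiply these gaps equals the largest factor by which it multiplies a false-positive rate (Theorem~\ref{th:factor}). The changes that work at all monotone firms form a smaller class, which I call \emph{audits} (Theorem~\ref{th:audit}).

For policy, these results say that neither withholding information nor providing purely noisy information can be guaranteed to narrow gaps, however accurate the noisy information is. A credential that verifies top skill can be guaranteed to do so at job ladders, however few workers obtain it. The same distinction governs the other classical theory of statistical discrimination: a test rules out self-fulfilling differences in human-capital investment if and only if it is certifying (Theorem~\ref{th:tests}).

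\subsection{Related literature}

The model is that of EOSV, who add misperceptions to Chambers and Echenique's (2021) formulation of Phelps (1972) and Aigner and Cain (1977). EOSV's Propositions~1--3, summarized above, are the closest results. With a single task, gap-narrowing was established by Bohren, Imas and Rosenberg (2019) in a Gaussian model, and by Kartik, Lee and Suen (2021) for likelihood-ratio-ordered priors and experiments. Blackwell's order is enough in those papers. I identify the order that replaces it when firms choose among tasks.

It is well known that dispersion in beliefs interacts with the selectivity of a hiring threshold; see Heckman and Siegelman (1993), Barto\v s, Bauer, Chytilov\'a and Mat\v ejka (2016), and Lazar Reich (2021). The contrast between revealing high and low types is central to Bardhi, Guo and Strulovici (2020). In their dynamic model, small prior differences correct themselves under ``breakthrough'' learning and spiral under ``breakdown'' learning, because employers learn only about the workers they employ. Here the two populations are tested identically, and the special role of breakthroughs emerges from a characterization over all signal structures.

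Among comparisons of experiments, the results resemble Lehmann's (1988) in using monotone likelihood ratios and a matching of quantiles. Revealing signals also play a special role in the reveal-or-refine order of Brooks, Frankel and Kamenica (2024), which characterizes the value of information in the presence of correlated side information.

\subsection{Roadmap}

Section~\ref{sec:model} sets out the model and a lemma on bad news. Section~\ref{sec:char} contains the characterizations, and section~\ref{sec:impl} draws out their consequences. Section~\ref{sec:tests} studies tests that are added to existing information, and self-fulfilling discrimination. Proofs are collected in the appendices.

\section{Model}\label{sec:model}

The skill types are $\Theta=\{1,\dots,n\}$, where $n\ge2$. Vectors in $\R^\Theta$ are multiplied coordinate by coordinate, and a dot denotes the inner product. The words ``increasing,'' ``decreasing'' and ``narrows'' are meant weakly. For non-zero $x,x'\in\R^\Theta_+$, write $x\lr x'$ if $x(j)x'(i)\ge x(i)x'(j)$ whenever $i<j$.

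A \emph{task} $a\in\R^\Theta$ lists the surplus produced by each type. A \emph{firm} is a non-empty finite set $A$ of tasks. It is \emph{monotone} if each task is increasing.\footnote{EOSV require strictly increasing tasks. This makes no difference to the results, since one can add $\varepsilon\theta$ to every task and let $\varepsilon\to0$.} A monotone firm is a \emph{ladder} if its tasks can be listed as $a^1,\dots,a^K$ with $a^{k+1}-a^k$ increasing for each $k$. Higher jobs are then more sensitive to skill, as in Gibbons and Waldman (1999). A monotone firm is a ladder if its tasks are affine in skill, or if $n=2$. A worker about whom the firm holds belief $r$ is paid
\[
V(r)=\max_{a\in A}r\cdot a .
\]

A \emph{signal structure} is a finite family $\pi=(\pi_s)_{s\in S}$ of non-zero vectors in $\R^\Theta_+$ that sum to $(1,\dots,1)$. Here $\pi_s(\theta)$ is the probability that type $\theta$ has signal $s$, and I often identify $s$ with $\pi_s$. A signal is \emph{conclusive} if its support is a single type, and \emph{inconclusive} otherwise. Its \emph{floor} $\fl{\pi_s}$ is the lowest type in its support.

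A signal structure is \emph{MLR} if its signals can be listed so that each $\lr$-dominates all later ones. It is \emph{ordered} if its inconclusive signals can be so listed. Thus every MLR structure is ordered, and when $n=2$ every structure is MLR. A \emph{garbling kernel} from $\pi'=(\pi'_{s'})_{s'\in S'}$ to $\pi$ is a family of distributions $g(\cdot|s')$ on $S$ such that $\pi_s=\sum_{s'}g(s|s')\pi'_{s'}$ for all $s$. If one exists, then $\pi'$ is \emph{more informative} than $\pi$.

Populations $I$ and $J$ share a signal structure and a true skill distribution $p$. Firms believe their skill distributions to be $q_I$ and $q_J$. All three distributions have full support. An \emph{environment} is a tuple $(A,p,q_I,q_J)$ in which $A$ is monotone and
\[
q_I\lr q_J\qquad\text{and}\qquad p\lr q_J .
\]
So $J$ is the disfavored population, and it is weakly under-perceived. Population $I$ need not be over-perceived. In a \emph{ladder environment}, $A$ is a ladder.

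Write $q^x=qx/(q\cdot x)$ for the posterior from prior $q$ after a signal with likelihood vector $x$. A population with perception $q$ has average pay $W(q,\pi)=\sum_s(p\cdot\pi_s)V(q^{\pi_s})$. The \emph{pay gap} is
\[
G(\pi)=W(q_I,\pi)-W(q_J,\pi)=\sum_{s\in S}\gamma(\pi_s),
\qquad\text{where}\quad
\gamma(x)=(p\cdot x)\bigl[V(q_I^x)-V(q_J^x)\bigr]
\]
and $\gamma(0)=0$. The function $\gamma$ is homogeneous of degree one and vanishes at conclusive signals. It is non-negative, because updating preserves $\lr$ and $\lr$ implies first-order stochastic dominance.

\subsection{A preliminary result}

Take the workers who share some signal, and remove some of them, with more skilled workers more likely to be removed. Firms' beliefs about those who remain may now differ \emph{more} across the two populations. Their total contribution to the gap nevertheless falls.

\begin{lemma}\label{le:bad}
In any ladder environment, $\gamma(dx)\le\gamma(x)$ for every $x\in\R^\Theta_+$ and every decreasing $d:\Theta\to[0,1]$. Consequently, if $x\lr x'$ and both have floor $\ell$, then
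\begin{equation}\label{eq:key}
\frac{\gamma(x')}{x'(\ell)}\le\frac{\gamma(x)}{x(\ell)} .
\end{equation}
\end{lemma}

\section{Characterizing gap-narrowing information}\label{sec:char}

Consider replacing $\pi$ by another signal structure $\pi'$, which is not assumed to be more informative.

\begin{definition}\label{def:cert}
$\pi'$ is a \emph{certification} of $\pi$ if there is a garbling kernel $g$ from $\pi'$ to $\pi$ such that $\pi_s\lr\pi'_{s'}$ whenever $g(s|s')>0$ and $s'$ is inconclusive.
\end{definition}

In other words, a firm that first sees $s$ and then sees $s'$ either learns the worker's skill or receives weakly bad news in the sense of Milgrom (1981). For example, workers may obtain proof of their skill, with a probability that is increasing in skill and may depend on the old signal.

\begin{example}\label{ex:mirror}
Let $n=2$, with $p(2)=1/2$, $q_I(2)=3/4$ and $q_J(2)=1/4$. The firm has tasks $(0,1)$ and $(-12,5)$. With no information, the gap is $1/2$.

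A test that reveals half of the high types has one inconclusive signal, $(1,\frac12)$, and is a certification. It lowers the gap to $\frac34(\frac35-\frac17)=\frac{12}{35}$. A test that reveals half of the low types has the inconclusive signal $(\frac12,1)$. If the firm had only its first task, this test would also yield a gap of $\frac{12}{35}$. But unexposed members of $I$ are promoted to the second task, and the gap rises to $\frac34(\frac{18}7-\frac25)=\frac{57}{35}$.
\end{example}

\begin{theorem}\label{th:main}
Let $\pi$ and $\pi'$ be any signal structures.
\begin{enumerate}
\item If $G(\pi')\le G(\pi)$ in every environment, then $\pi'$ is a certification of $\pi$.
\item If $\pi'$ is a certification of $\pi$, then $G(\pi')\le G(\pi)$ in every ladder environment.
\item If $\pi$ and $\pi'$ are ordered, then $G(\pi')\le G(\pi)$ in every ladder environment if and only if $\pi'$ is a certification of $\pi$.
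\end{enumerate}
\end{theorem}

With two types, every firm under consideration is a ladder, so a change narrows every gap if and only if it is a certification. For any number of types, part~(b) allows task assignment to change, and needs no MLR assumption.

The necessity claims require constructing a kernel from inequalities between pay gaps. The idea is to consider a firm with one task at which a rare low type would do great damage. A small difference in how rare that type is thought to be produces a gap proportional to the probability that it is assigned to this task. Varying the firm recovers enough such probabilities to match each inconclusive new signal with better old ones. The probability left unmatched is accounted for by conclusive signals.

These environments have $q_J=p$. The theorem therefore remains true if attention is restricted to $q_I\lr p\lr q_J$, as in EOSV's Proposition~1.

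\subsection{Bounding the change in the gap}

The same argument measures how much an arbitrary change of information can move the gap. For types $\ell\le i<j$ and $k\ge0$, define the \emph{false-positive rate}
\[
F_\pi(\ell,i,j,k)=\sum_{s\in S}\pi_s(\ell)\,\one\bigl\{\fl{\pi_s}=\ell\text{ and }\pi_s(j)>k\,\pi_s(i)\bigr\}.
\]
This is the probability that a worker of type $\ell$ has a signal which excludes all lower types and passes a likelihood-ratio test for $j$ against $i$. With two types, it is the usual probability that an unskilled worker clears the bar $k$.

\begin{theorem}\label{th:factor}
Let $\pi$ and $\pi'$ be ordered, and let $\kappa\ge0$. The following are equivalent.
\begin{enumerate}
\item $G(\pi')\le\kappa G(\pi)$ in every ladder environment.
\item $G(\pi')\le\kappa G(\pi)$ in every ladder environment with at most two tasks.
\item $F_{\pi'}(\ell,i,j,k)\le\kappa F_\pi(\ell,i,j,k)$ for all $\ell\le i<j$ and $k\ge0$.
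\end{enumerate}
\end{theorem}

Applying the theorem in both directions gives
\[
\sup\frac{G(\pi')}{G(\pi)}=\max\frac{F_{\pi'}}{F_\pi}
\qquad\text{and}\qquad
\inf\frac{G(\pi')}{G(\pi)}=\min\frac{F_{\pi'}}{F_\pi},
\]
where ratios $0/0$ are omitted and a positive number divided by zero is $\infty$. The left-hand sides range over all ladder environments. The right-hand sides range over finitely many numbers, which depend only on the two signal structures. Taking $\kappa=1$ shows that, among ordered structures, a certification is exactly a change that raises no false-positive rate.

\subsection{Firms without a job ladder}

At a general monotone firm, one task may be sensitive to differences among high types and another to differences among low types. Bad news can then move a worker to a task in which the firm's misperception matters more. A guarantee for all such firms requires more than certification.

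\begin{definition}
A certification $\pi'$ of $\pi$ is an \emph{audit} of $\pi$ if the kernel in Definition~\ref{def:cert} can be chosen so that $\pi'_{s'}$ is proportional to $\pi_s$ whenever $g(s|s')>0$, $s'$ is inconclusive, and the support of $\pi_s$ contains at least three types.
\end{definition}

If the old signal leaves three or more types possible, an audit reveals skill with a probability that does not depend on skill, and otherwise conveys nothing.

\begin{theorem}\label{th:audit}
If $\pi'$ is an audit of $\pi$, then $G(\pi')\le G(\pi)$ in every environment. The converse holds if either $\pi$ is ordered or $\pi'$ is MLR.
\end{theorem}

EOSV's Proposition~1 assumes a monotone firm, an MLR structure $\pi'$, perceptions $q_I\lr p\lr q_J$, and unchanged task assignment. By Theorem~\ref{th:audit}, being an audit is the weakest condition on $(\pi,\pi')$ that can replace the last of these assumptions.

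\subsection{The role of the ordering assumptions}

Parts (a) and (b) of Theorem~\ref{th:main} hold without ordering assumptions, but the exact characterizations do not. In the next two examples, all unlisted signals are conclusive. The claims about pay gaps are verified in appendix~\ref{app:rest}.

\begin{example}\label{ex:ladder}
Let $n=4$. Let $\pi$ have inconclusive signals $\frac16(1,1,3,2)$ and $\frac16(2,1,3,3)$, and let $\pi'$ have the inconclusive signal $\frac1{54}(1,1,1,1)$. Neither of these signals of $\pi$ is increasing, so $\pi'$ is not a certification of $\pi$. Yet it narrows the gap in every ladder environment.
\end{example}

\begin{example}\label{ex:audit}
Let $n=3$. Let $\pi$ have inconclusive signals $\frac14(1,2,2)$ and $\frac14(1,1,2)$, and let $\pi'$ have the inconclusive signal $\frac18(1,1,1)$. Then $\pi'$ is not an audit of $\pi$. Yet it narrows the gap in every environment.
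\end{example}

\section{Implications for statistical discrimination}\label{sec:impl}

A regulator who cares only about pay gaps might be expected to suppress information, or to level pay downward. If she wants a guarantee that holds in every environment, she can do neither.

\begin{corollary}\label{cor}
Suppose that $G(\pi')\le G(\pi)$ in every environment, or that $\pi$ and $\pi'$ are ordered and this inequality holds in every ladder environment.
\begin{enumerate}
\item $\pi'$ is more informative than $\pi$.
\item The disfavored population gains: $W(q_J,\pi')\ge W(q_J,\pi)$ in every environment.
\item If $\pi'$ has no conclusive signal, then $\pi'$ and $\pi$ induce the same distribution of posteriors from every prior.
\end{enumerate}
\end{corollary}

By part~(c), any real change to a structure without conclusive signals widens some gap. This includes structures arbitrarily close to full information. In a \emph{given} environment, the gap is continuous in the likelihoods, so a certification that strictly narrows it still does so if certificates are occasionally wrong. But the tolerable error rate depends on the environment.

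The results also bear on empirical tests. A gap that widens after a noisy screening tool is introduced is consistent with discrimination based entirely on beliefs. A gap that widens at a job ladder after a certification is inconsistent with the model, whatever the firm's tasks and however large its misperceptions.

\section{When is a new test safe?}\label{sec:tests}

A regulator who introduces a test may not know what firms already observe. Let the test be a signal structure $\tau=(\tau_t)_{t\in T}$, independent of existing signals conditional on skill. Adding it to $\pi$ yields the structure $\pi\otimes\tau$ whose signals are the non-zero products $\pi_s\tau_t$. Call $\tau$ \emph{certifying} if each inconclusive $\tau_t$ is decreasing, that is, if $\tau$ is a certification of the uninformative structure.

A second concern is that a test may sustain self-fulfilling stereotypes, as in Arrow (1973) and Coate and Loury (1993). To study this, suppose that firms observe only $\tau$ and population membership. An \emph{investment economy} consists of a monotone firm, full-support distributions $f_1\lr f_0$, and a continuous distribution function $\Phi$ of positive investment costs. Workers who invest draw their skill from $f_1$, and the others from $f_0$. If firms expect a share $\lambda$ to invest, their prior is $f_\lambda=(1-\lambda)f_0+\lambda f_1$, and the return to investing is
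\[
B(\lambda)=\sum_{t\in T}\bigl[(f_1-f_0)\cdot\tau_t\bigr]\,V(f_\lambda^{\tau_t}).
\]
An \emph{equilibrium} is a $\lambda\in[0,1]$ with $\lambda=\Phi(B(\lambda))$. Two identical populations can settle at different investment rates exactly when there are several equilibria.

The two concerns lead to the same class of tests. No ordering assumption is needed.

\begin{theorem}\label{th:tests}
For any test $\tau$, the following are equivalent.
\begin{enumerate}
\item $\tau$ is certifying.
\item $G(\pi\otimes\tau)\le G(\pi)$ for every $\pi$ and every ladder environment.
\item For some full-support $p,q_I,q_J$ with $q_I/q_J$ strictly increasing, $G(\pi\otimes\tau)\le G(\pi)$ for every $\pi$ and every two-task ladder.
\item Every investment economy has a unique equilibrium under $\tau$.
\end{enumerate}
\end{theorem}

By the equivalence of (b) and (c), knowing the skill distribution and the (strictly ordered) perceptions would not enlarge the set of safe tests.

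\subsection{Arbitrary skill distributions}

So far, population $J$ has been under-perceived. Without this assumption, a safe test must narrow the gap for each skill type separately. That requirement limits how strongly certification may favor high types.

\begin{proposition}\label{prop}
A test $\tau$ satisfies $G(\pi\otimes\tau)\le G(\pi)$ for every $\pi$, every ladder, every $p$ and all $q_I\lr q_J$ if and only if it is certifying and
\[
\sum_{t\text{ inconclusive}}\frac{\tau_t(1)^2}{\tau_t(n)}\le1 ,
\]
where a term with $\tau_t(n)=0$ is infinite.
\end{proposition}

For instance, a test with one inconclusive signal that reveals half of the lowest types may reveal at most three quarters of the highest types.

\section{Concluding thoughts}

Information reliably narrows pay gaps when it never raises a worker's standing while leaving her skill in doubt. The same property rules out self-fulfilling discrimination. Two questions remain. For unordered structures with three or more types, Theorem~\ref{th:main} gives bounds rather than an exact characterization. And I have taken the probability of certification to be the same in both populations, whereas workers who choose whether to seek a credential may respond to how their own population is perceived.

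\appendix

\section{Proof of Lemma \ref{le:bad}}

We begin with two facts that are also used later. First, let $r$ be a belief, let $d:\Theta\to[0,1]$ be decreasing with $r\cdot d>0$, and let $f,h$ be increasing. Then
\begin{equation}\label{eq:cov}
0\le(r\cdot d)\Cov_{r^d}(f,h)\le\Cov_r(f,h).
\end{equation}
By bilinearity, it suffices to check this for $f=\one\{\theta\ge u\}$ and $h=\one\{\theta\ge v\}$ with $u\le v$. In that case $\Cov_r(f,h)=r(\theta<u)\,r(\theta\ge v)$, and similarly for $r^d$. We have $(r\cdot d)\,r^d(\theta<u)\le r(\theta<u)$ because $d\le1$, and $r^d(\theta\ge v)\le r(\theta\ge v)$ because $d$ is decreasing. This proves \eqref{eq:cov}.

The second fact is standard monotone comparative statics. Let $a[r]$ denote the lowest-indexed optimal task at belief $r$. For a ladder,
\begin{equation}\label{eq:mcs}
\text{if $r$ first-order stochastically dominates $r'$, then $a[r]-a[r']$ is increasing.}
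\end{equation}
Indeed, if $a[r']$ had a higher index than $a[r]$, then $r\cdot(a[r']-a[r])\ge r'\cdot(a[r']-a[r])>0$, contradicting the optimality of $a[r]$.

Now fix $x$ and $d$ with $dx\ne0$, the other case being trivial. Write $P=p^x$, $Q=q_I^x$, $R=q_J^x$, $Q'=Q^d$ and $R'=R^d$. The function $h=-q_J/q_I$ is increasing, and for any task $a$, expanding the covariance gives
\[
(q_I\cdot x)\Cov_Q(a,h)=(q_J\cdot x)\,(Q-R)\cdot a .
\]
The same identity holds with $dx,Q',R'$ in place of $x,Q,R$. So for increasing $a$, \eqref{eq:cov} with $r=Q$ yields $(R\cdot d)\,(Q'-R')\cdot a\le(Q-R)\cdot a$. Since $P\lr R$ and $d$ is decreasing, $P\cdot d\le R\cdot d$. Since $Q'\lr R'$, we have $(Q'-R')\cdot a\ge0$. Hence
\begin{equation}\label{eq:single}
(P\cdot d)\,(Q'-R')\cdot a\le(Q-R)\cdot a\qquad\text{for every increasing }a.
\end{equation}

For $\lambda\in[0,1]$, let $r_\lambda=(1-\lambda)R+\lambda Q$ and $r'_\lambda=(1-\lambda)R'+\lambda Q'$. Since $Q\lr Q'$ and $R\lr R'$, the belief $r_\lambda$ first-order stochastically dominates $r'_\lambda$. The map $\lambda\mapsto V(r_\lambda)$ is piecewise affine, with slope $(Q-R)\cdot a[r_\lambda]$ at all but finitely many points, and likewise for $r'_\lambda$. Therefore
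\begin{align*}
(P\cdot d)\bigl[V(Q')-V(R')\bigr]
&=\int_0^1(P\cdot d)\,(Q'-R')\cdot a[r'_\lambda]\,\mathrm d\lambda\\
&\le\int_0^1(P\cdot d)\,(Q'-R')\cdot a[r_\lambda]\,\mathrm d\lambda\\
&\le\int_0^1(Q-R)\cdot a[r_\lambda]\,\mathrm d\lambda=V(Q)-V(R).
\end{align*}
The first inequality uses \eqref{eq:mcs} and $Q'\lr R'$, and the second uses \eqref{eq:single}. Multiplying by $p\cdot x$ gives $\gamma(dx)\le\gamma(x)$.

For \eqref{eq:key}, rescale so that $x(\ell)=x'(\ell)=1$. Then $x\lr x'$ implies that $x'\le x$ and that $x'/x$ is decreasing on the support of $x$. Extend this ratio to a decreasing $d:\Theta\to[0,1]$. Then $x'=dx$, and the first claim applies. \qed

\section{Two auxiliary lemmas}

Fix $\pi$, $\pi'$ and $\kappa\ge0$. Call a function $\psi$ on $\R_+^\Theta$ \emph{valid} if $\sum_{s'}\psi(\pi'_{s'})\le\kappa\sum_s\psi(\pi_s)$. Validity depends only on the values of $\psi$ at the finitely many signals of $\pi$ and $\pi'$. It is preserved by positive scaling and by pointwise limits.

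The first lemma extracts valid functions from pay gaps. Let $H$ be a non-empty proper subset of $\Theta$ of the form $\{\ell+1,\dots,n\}$ or $\{1,\dots,m-1\}$. Set $\sigma=-1$ in the first case and $\sigma=1$ in the second. Write $x_H$ for the restriction of $x$ to $H$, and $|x_H|$ for the sum of its entries. Given $y\in\R^\Theta_+$ and non-empty finite sets $B_0,B_1$ of increasing functions on $H$, define
\[
\beta_i(x)=\max_{b\in B_i}\sum_{\theta\in H}y(\theta)x(\theta)b(\theta),
\qquad
c(x)=\sum_{\theta\notin H}y(\theta)x(\theta).
\]

\begin{lemma}\label{le:extract}
If $G(\pi')\le\kappa G(\pi)$ in every environment, then the function
\[
c(x)\,\one\bigl\{x_H\ne0\text{ and }\beta_1(x)+\sigma c(x)\ge\beta_0(x)\bigr\}
\]
is valid. If $B_0=\{0\}$ and $|B_1|=1$, then the hypothesis is needed only for ladder environments with at most two tasks.
\end{lemma}

\begin{proof}
Suppose first that $y$ is strictly positive, and fix $\delta\in(0,1)$ and $\varepsilon>0$. Let $w_J$ and $w_I$ both equal $y$ on $H$, and equal $\varepsilon y$ and $(1+\sigma\delta)\varepsilon y$, respectively, off $H$. Let $p=q_J$ be proportional to $w_J$, and $q_I$ to $w_I$. For either value of $\sigma$, we have $q_I\lr q_J$.

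Turn each $b$ in $B_0$ or $B_1$ into a task by giving types outside $H$ the value of $b$ at the nearest type in $H$. For the tasks that come from $B_1$, also add $\sigma/\varepsilon$ off $H$. The resulting firm is monotone, and it is a ladder if $B_0=\{0\}$ and $|B_1|=1$. The function $\gamma$ of this environment is valid, and is a positive multiple of
\[
\frac{w_J\cdot x}{w_I\cdot x}\,\max_{a\in A}\,(w_Ix)\cdot a-\max_{a\in A}\,(w_Jx)\cdot a .
\]
This expression is zero if $x_H=0$, since the two posteriors then coincide. If $x_H\ne0$, the fraction tends to one as $\varepsilon\to0$. The pointwise limit
\[
\one\{x_H\ne0\}\Bigl(\max\bigl\{\beta_0(x),\,\beta_1(x)+(\sigma+\delta)c(x)\bigr\}-\max\bigl\{\beta_0(x),\,\beta_1(x)+\sigma c(x)\bigr\}\Bigr)
\]
is therefore valid. It is continuous in $y$, so it is valid for all $y\in\R^\Theta_+$. Divide by $\delta$ and let $\delta\downarrow0$.
\end{proof}

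When $H=\{\ell+1,\dots,n\}$, take $y(\ell)=\eta>0$ and let $y(\theta)\to\infty$ for all $\theta<\ell$. The indicator is eventually zero if $\fl x<\ell$, while $c(x)=\eta x(\ell)$ if $\fl x\ge\ell$. Under the same hypotheses, it follows that
\begin{equation}\label{eq:bottom}
x(\ell)\,\one\bigl\{\fl x=\ell,\ x_H\ne0,\ \beta_1(x)-\beta_0(x)\ge\eta x(\ell)\bigr\}\quad\text{is valid for every }\eta>0.
\end{equation}

The second lemma constructs kernels. A \emph{$\kappa$-matching} is a family of numbers $\mu(s,s')\ge0$, indexed by inconclusive $s\in S$ and $s'\in S'$, such that
\[
\sum_s\mu(s,s')=\pi'_{s'}(\fl{\pi'_{s'}}),\qquad\sum_{s'}\mu(s,s')\le\kappa\,\pi_s(\fl{\pi_s}),
\]
and such that $\mu(s,s')>0$ only if the two signals have the same floor and $\pi_s\lr\pi'_{s'}$. Call $s$ and $s'$ \emph{matched} if $\mu(s,s')>0$. For a matched pair with floor $\ell$,
\begin{equation}\label{eq:dom}
\frac{\pi'_{s'}(\theta)}{\pi'_{s'}(\ell)}\le\frac{\pi_s(\theta)}{\pi_s(\ell)}\qquad\text{for every }\theta.
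\end{equation}

\begin{lemma}\label{le:match}
If there is a $\kappa$-matching, then $G(\pi')\le\kappa G(\pi)$ in every ladder environment. If there is a $1$-matching, then $\pi'$ is a certification of $\pi$, with a kernel that sends each inconclusive $s'$ only to signals matched with it. If in addition \eqref{eq:dom} is strict at $\theta$ for some matched pair, then $\pi'$ has a conclusive signal with support $\{\theta\}$.
\end{lemma}

\begin{proof}
For the first claim, multiply \eqref{eq:key} by $\mu(s,s')$, sum over matched pairs, and use $\gamma\ge0$.

Now let $\kappa=1$. For inconclusive $s'$, set $g(s|s')=\mu(s,s')/\pi'_{s'}(\fl{\pi'_{s'}})$, with $g(s|s')=0$ if $s$ is conclusive. Define the residual
\[
e_s=\pi_s-\sum_{s'\text{ inconclusive}}g(s|s')\pi'_{s'} .
\]
By \eqref{eq:dom} and the bound on $\sum_{s'}\mu(s,s')$, we have $e_s\ge0$. Moreover, $e_s(\theta)>0$ if \eqref{eq:dom} is strict at $\theta$ for some $s'$ matched with $s$. The sum $e(\theta)=\sum_se_s(\theta)$ is the probability that type $\theta$ has a conclusive signal under $\pi'$, which proves the last claim. For each conclusive $s'$ with support $\{\theta\}$, set $g(s|s')=e_s(\theta)/e(\theta)$. Then $\sum_{s'}g(s|s')\pi'_{s'}=\pi_s$ for all $s$, so $g$ is the required kernel.
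\end{proof}

Matchings will be built by \emph{stacking}. Take a list of signals of $\pi$ and a list of signals of $\pi'$, all inconclusive with floor $\ell$. Assign to the first list consecutive intervals of lengths $\kappa\pi_s(\ell)$, starting at zero, closed on the left and open on the right. Do the same for the second list, with lengths $\pi'_{s'}(\ell)$. Let $\mu(s,s')$ be the length of the overlap between the intervals of $s$ and $s'$.

\section{Proofs of Theorems \ref{th:main} and \ref{th:factor}}

\paragraph{Theorem \ref{th:factor}.}
Clearly (a) implies (b). Assume (b), and fix $\ell\le i<j$ and $k\ge0$. We apply \eqref{eq:bottom} with $B_0=\{0\}$ and $B_1=\{b\}$.
\begin{itemize}
\item If $i=\ell$, let $y(j)=1$ and $y=0$ elsewhere on $H$. Let $b\equiv1$, and send $\eta\downarrow k$.
\item If $i>\ell$, let $y(i)=y(j)=1$ and $y=0$ elsewhere on $H$. Let $b(\theta)=-k$ for $\theta<j$ and $b(\theta)=1$ for $\theta\ge j$, and send $\eta\downarrow0$.
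\end{itemize}
In both cases the limit is $x(\ell)\one\{\fl x=\ell,\ x(j)>kx(i)\}$, whose validity is (c).

Now assume (c). For each $\ell$, list the inconclusive signals with floor $\ell$ in each structure from $\lr$-highest to lowest, and stack them. We show that this gives a $\kappa$-matching, so that (a) follows from Lemma~\ref{le:match}. Note that
\begin{equation}\label{eq:supp}
\text{if $x''\lr x'$, both have floor $\ell$, and $x'(j)>0$, then $x''(j)>0$.}
\end{equation}

First, the intervals of $\pi$ cover those of $\pi'$. If the list of $\pi'$ is non-empty, its last signal is positive at some $j>\ell$. By \eqref{eq:supp}, so are all the others. The total length of their intervals is thus $F_{\pi'}(\ell,\ell,j,0)\le\kappa F_\pi(\ell,\ell,j,0)$, which is at most the total length of the intervals of $\pi$.

Second, suppose that the intervals of $x=\pi_s$ and $x'=\pi'_{s'}$ share a point $u$, but that $x\lr x'$ fails. Then $x(j)x'(i)<x(i)x'(j)$ for some $i<j$. So $x(i)>0$ and $i\ge\ell$, and $k=x(j)/x(i)$ satisfies $x'(j)>kx'(i)$. For any $x''$ listed no later than $x'$, \eqref{eq:supp} and $x''\lr x'$ give
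\[
x''(j)x'(j)>k\,x''(j)x'(i)\ge k\,x''(i)x'(j),
\]
so $x''(j)>kx''(i)$. Hence $F_{\pi'}(\ell,i,j,k)>u$. For any $\tilde x$ listed no earlier than $x$, the relation $x\lr\tilde x$ gives $\tilde x(j)\le k\tilde x(i)$. Hence $\kappa F_\pi(\ell,i,j,k)\le u$. This contradicts (c). \qed

\paragraph{Theorem \ref{th:main}(b).}
Let $g$ be as in Definition~\ref{def:cert}, and fix $s$ with floor $\ell$. Suppose that $g(s|s')>0$ and that $s'$ is inconclusive. The support of $\pi'_{s'}$ lies in that of $\pi_s$, so it contains some $j>\ell$. Then $\pi_s(j)\pi'_{s'}(\ell)\ge\pi_s(\ell)\pi'_{s'}(j)>0$, so $s'$ also has floor $\ell$. By \eqref{eq:key}, and since $\gamma$ vanishes at conclusive signals,
\begin{equation}\label{eq:each}
\sum_{s'}g(s|s')\gamma(\pi'_{s'})\le\frac{\gamma(\pi_s)}{\pi_s(\ell)}\sum_{s'}g(s|s')\pi'_{s'}(\ell)=\gamma(\pi_s).
\end{equation}
Summing over $s$ gives $G(\pi')\le G(\pi)$.

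\paragraph{Theorem \ref{th:main}(c).}
Sufficiency is part (b). For necessity, the proof of Theorem~\ref{th:factor} with $\kappa=1$ yields a $1$-matching, and Lemma~\ref{le:match} applies.

\paragraph{Theorem \ref{th:main}(a).}
Let $\kappa=1$. We use a quadratic scoring rule to single out one direction of $x_H$. For a probability vector $w$ on $H$, let
\[
b_w(\theta)=2w(\theta)-\|w\|^2+2\theta ,
\]
where the norm is Euclidean. This function is increasing, and $v\cdot b_w=v\cdot b_v-\|v-w\|^2$ for every probability vector $v$ on $H$. Fix a probability vector $z$ on $H$ and a number $\zeta$. Take $y=1$ on $H$ and $B_1=\{b_z+\zeta\}$. Let $B_0$ consist of $b_z$ and the functions $b_{x_H/|x_H|}$ for all signals $x$ of $\pi$ or $\pi'$ with $x_H\ne0$. At each such signal,
\begin{equation}\label{eq:score}
\beta_1(x)-\beta_0(x)=|x_H|\Bigl(\zeta-\bigl\|x_H/|x_H|-z\bigr\|^2\Bigr).
\end{equation}

Let $H=\{\ell+1,\dots,n\}$. Let $C(\ell,z)$ be the class of vectors $x$ with floor $\ell$ for which $x_H$ is a positive multiple of $z$, and write $\rho(x)=|x_H|/x(\ell)$. Given $k>0$, take $\eta=k\zeta$ in \eqref{eq:bottom}, with $\zeta>0$ smaller than every non-zero squared distance appearing in \eqref{eq:score}. This shows that
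\begin{equation}\label{eq:class}
x(\ell)\,\one\{x\in C(\ell,z)\text{ and }\rho(x)\ge k\}\quad\text{is valid.}
\end{equation}

Every inconclusive signal belongs to exactly one class. Within a class, $\rho(x)\ge\rho(x')$ implies $x\lr x'$. For each class, list the signals of each structure in decreasing order of $\rho$, and stack them. If $u$ lies in the interval of a signal $x'$ of $\pi'$, then \eqref{eq:class} with $k=\rho(x')$ shows that $u$ lies in the interval of a signal $x$ of $\pi$ with $\rho(x)\ge\rho(x')$. We therefore have a $1$-matching, and Lemma~\ref{le:match} applies. \qed

\section{Proof of Theorem \ref{th:audit}}

Let $\pi'$ be an audit of $\pi$, and fix an environment. To obtain \eqref{eq:each}, it suffices to verify \eqref{eq:key} for $x=\pi_s$ and $x'=\pi'_{s'}$ whenever $g(s|s')>0$ and $s'$ is inconclusive. If the support of $x$ has at least three types, then $x'$ is proportional to $x$, so \eqref{eq:key} holds with equality. If it has two types, apply Lemma~\ref{le:bad} to the model restricted to those types, in which every monotone firm is a ladder.

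Conversely, suppose that $G(\pi')\le G(\pi)$ in every environment. The proof of Theorem~\ref{th:main}(a) gives a $1$-matching in which matched signals belong to the same class, and so have the same support. Call a signal \emph{wide} if its support has at least three types. By Lemma~\ref{le:match}, it is enough to arrange that matched wide signals are proportional.

\emph{Suppose that $\pi'$ is MLR.} Let wide signals $x=\pi_s$ and $x'=\pi'_{s'}$ be matched but not proportional, so that $\rho(x)>\rho(x')$. Choose a type $j$ in their support that is neither its lowest nor its highest element. Then \eqref{eq:dom} is strict at $j$, so $\pi'$ has a signal with support $\{j\}$. That signal is not $\lr$-comparable with $x'$, a contradiction.

\emph{Suppose that $\pi$ is ordered.} Let $\xi$ be a wide signal of $\pi'$. Let $\ell$ and $m$ be the lowest and highest types in its support, and let $j$ be another type in its support. Define
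\begin{align*}
D&=\{x:\ \fl x=\ell\text{ and, for some }t>0,\ x=t\xi\text{ above }\ell\text{ and }x(\ell)\le t\xi(\ell)\},\\
U&=\{x:\ \text{for some }t>0,\ x=t\xi\text{ below }m\text{ and }x(m)\ge t\xi(m)\}.
\end{align*}
Both sets contain all positive multiples of $\xi$, and neither contains a conclusive signal. By \eqref{eq:class}, $x(\ell)\one\{x\in D\}$ is valid.

The function $x(m)\one\{x\in U\}$ is also valid. To see this, apply Lemma~\ref{le:extract} with $H=\{1,\dots,m-1\}$, $y(m)=\eta$, and $y=0$ above $m$. Use the construction in \eqref{eq:score} with $z=\xi_H/|\xi_H|$ and $\zeta=-\eta\,\xi(m)/|\xi_H|$. At a signal with $x_H\ne0$, the inequality in the lemma reads
\[
\eta\left(\frac{x(m)}{|x_H|}-\frac{\xi(m)}{|\xi_H|}\right)\ge\left\|\frac{x_H}{|x_H|}-z\right\|^2 .
\]
For small enough $\eta>0$, this holds exactly at the signals that lie in $U$.

Suppose that $\pi$ had signals $x\in D$ and $\tilde x\in U$, neither proportional to $\xi$. Rescale each so that $t=1$. Then
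\[
x(\ell)<\tilde x(\ell),\qquad x(j)=\tilde x(j)>0,\qquad x(\theta)<\tilde x(\theta)\ \text{ for some }\theta\ge m .
\]
Since $\ell<j<\theta$, these signals are not $\lr$-comparable, contrary to $\pi$ being ordered.

So in at least one of $D$ and $U$, every signal of $\pi$ is proportional to $\xi$. Validity of the corresponding function implies that the signals of $\pi'$ proportional to $\xi$ sum to no more than the signals of $\pi$ proportional to $\xi$. This holds for every wide $\xi$. We may therefore re-match the wide signals by stacking within each set of proportional signals, leaving the rest of the matching unchanged. \qed

\section{Proof of Corollary \ref{cor}}

By Theorem~\ref{th:main}, $\pi'$ is a certification of $\pi$, with some kernel $g$. This gives (a).

For (b), fix $s$ and a task $a$ that is optimal at $q_J^{\pi_s}$. Let $\gamma_a$ be the function $\gamma$ of the ladder environment $(\{a\},p,p,q_J)$. For every non-zero $x$,
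\[
(p\cdot x)V(q_J^x)\ge(p\cdot x)\,q_J^x\cdot a=(px)\cdot a-\gamma_a(x),
\]
with equality at $x=\pi_s$. Applying \eqref{eq:each} to $\gamma_a$ gives
\[
\sum_{s'}g(s|s')(p\cdot\pi'_{s'})V\bigl(q_J^{\pi'_{s'}}\bigr)\ge(p\pi_s)\cdot a-\gamma_a(\pi_s)=(p\cdot\pi_s)V(q_J^{\pi_s}).
\]
Now sum over $s$.

For (c), fix $s$. On the support of $\pi_s$, the functions $g(s|s')\pi'_{s'}/\pi_s$ are decreasing and sum to one, so each is constant. Thus $\pi'_{s'}$ is proportional to $\pi_s$ whenever $g(s|s')>0$, and garbling leaves the posterior unchanged. \qed

\section{Proof of Theorem \ref{th:tests}}

Assume (a). If $\pi_s\tau_t$ is inconclusive, then so is $\tau_t$. Hence $\tau_t$ is decreasing and $\pi_s\lr\pi_s\tau_t$. The kernel that discards $t$ thus shows that $\pi\otimes\tau$ is a certification of $\pi$. Theorem~\ref{th:main}(b) gives (b), which clearly implies (c).

Next, (a) implies (d). Pay after a conclusive signal does not depend on $\lambda$. Pay after an inconclusive signal $t$ is increasing in $\lambda$, since $f_\lambda$ is $\lr$-increasing. Its coefficient $(f_1-f_0)\cdot\tau_t$ is non-positive, since $\tau_t$ is decreasing. So $B$ is decreasing, and $\lambda-\Phi(B(\lambda))$ is continuous and strictly increasing. It is non-positive at $0$ and non-negative at $1$, so it has exactly one zero.

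Now suppose that (a) fails, so that $\tau_t(j)>\tau_t(i)$ for some inconclusive $t$ and some $i<j$. Choose a full-support belief $r$ close enough to the uniform distribution on $\{i,j\}$ that $\Cov_r(\theta,\tau_t)>0$. Let $a(\theta)=\theta-\E_r[\theta]$, and consider the ladder $\{0,a\}$. Then $r\cdot a=0<r^{\tau_t}\cdot a$.

To see that (c) fails, fix any $p,q_I,q_J$ as in (c). Let $\pi$ have a single inconclusive signal $x$, a small positive multiple of $r/q_I$. Then $q_I^x=r$, so both populations are paid zero after $x$, and $G(\pi)=0$. After $x\tau_t$, the expected surplus of $a$ is positive for population $I$. It is strictly lower for $J$, because $x\tau_t$ is inconclusive and both $q_I/q_J$ and $a$ are strictly increasing. Hence $G(\pi\otimes\tau)\ge\gamma(x\tau_t)>0$.

To see that (d) fails, let $f_0=r(1-\eta a)$ and $f_1=r(1+\eta a)$, with $\eta>0$ small. These are full-support distributions with $f_1/f_0$ strictly increasing and $f_{1/2}=r$. For each signal $u\in T$, the coefficient $(f_1-f_0)\cdot\tau_u$ has the sign of $r^{\tau_u}\cdot a$. So for $\lambda\le\frac12$, signals with a non-positive coefficient are paid zero. Every other signal is paid weakly more at $\frac12$ than at $\lambda<\frac12$, and $t$ is paid strictly more. Thus $0<B(\lambda)<B(\frac12)$ for $\lambda$ slightly below $\frac12$. Any continuous distribution function with $\Phi(0)=0$, $\Phi(B(\lambda))=\lambda$ and $\Phi(B(\frac12))=\frac12$ yields two equilibria. \qed

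\section{Proofs of Proposition \ref{prop} and the claims in Examples \ref{ex:ladder} and \ref{ex:audit}}\label{app:rest}

Let $h=\log(q_I/q_J)$, which is increasing, and let $q_\lambda$ be the distribution proportional to $q_Je^{\lambda h}$. The derivative of $q_\lambda^x\cdot a$ in $\lambda$ is $\Cov_{q_\lambda^x}(h,a)$. A maximum of finitely many smooth functions is absolutely continuous, and its derivative is almost everywhere that of any maximizer. Hence
\begin{equation}\label{eq:path}
\gamma(x)=(p\cdot x)\int_0^1M(q_\lambda^x)\,\mathrm d\lambda,\qquad\text{where}\quad M(r)=\Cov_r(h,a[r])\ge0 .
\end{equation}

\paragraph{Proposition \ref{prop}.}
For sufficiency, let $d=\tau_t$ be inconclusive, and hence decreasing and strictly positive. By \eqref{eq:mcs}, and by \eqref{eq:cov} applied to $d/d(1)$,
\[
M(r^d)\le\Cov_{r^d}(h,a[r])\le\frac{d(1)}{d(n)}M(r)\qquad\text{for every belief }r.
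\]
Also $p\cdot(dx)\le d(1)\,p\cdot x$. So \eqref{eq:path} gives $\gamma(\tau_t\pi_s)\le[\tau_t(1)^2/\tau_t(n)]\,\gamma(\pi_s)$. Sum over $s$ and over inconclusive $t$.

For necessity, $\tau$ is certifying by Theorem~\ref{th:tests}. Take $\pi$ uninformative, the single task $a=\one\{\theta>1\}$, $q_J=q$, and $q_I$ proportional to $qe^{\delta a}$. Divide the inequality $G(\pi\otimes\tau)\le G(\pi)$ by $\delta$, and let $\delta\downarrow0$ and then $p(1)\to1$. This yields
\[
\sum_{t\text{ inconclusive}}\tau_t(1)\,q^{\tau_t}(1)\bigl(1-q^{\tau_t}(1)\bigr)\le q(1)\bigl(1-q(1)\bigr).
\]
Divide by $q(1)$, and let $q$ tend to a distribution $\tilde q$ with support $\{2,\dots,n\}$. We obtain $\sum_t\tau_t(1)^2/(\tilde q\cdot\tau_t)\le1$, where the sum is over inconclusive $t$. Finally, let $\tilde q(n)\to1$. \qed

\paragraph{Example \ref{ex:ladder}.}
Let $x^1=(1,1,3,2)$ and $x^2=(2,1,3,3)$, and fix a full-support $q$. Comparing upper tails shows that $q^{x^1}$ first-order stochastically dominates $q$ if $q(3)\le q(1)+q(2)$, and that $q^{x^2}$ does so if $q(2)\le q(3)+q(4)$. At least one of these conditions holds. Let $r$ be the corresponding posterior, and note that $r\ge q/3$. By \eqref{eq:mcs} and the identity
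\[
\Cov_q(h,a)=\sum_{i<j}q(i)q(j)\,[h(j)-h(i)]\,[a(j)-a(i)],
\]
we have $M(q)\le\Cov_q(h,a[r])\le9M(r)$. Since $p\cdot x^1$ and $p\cdot x^2$ are at least one, \eqref{eq:path} gives $\gamma(1,1,1,1)\le9[\gamma(x^1)+\gamma(x^2)]$. Dividing by $54$ gives $G(\pi')\le G(\pi)$.

\paragraph{Example \ref{ex:audit}.}
Fix a full-support $q$. For $u\in\{2,3\}$, let $h_u=\one\{\theta\ge u\}$, $x^u=1+h_u$ and $r_u=q^{x^u}$. Optimality implies $(r_u-q)\cdot(a[r_u]-a[q])\ge0$. Since $(r_u-q)\cdot a=\Cov_q(h_u,a)/(q\cdot x^u)$ for every $a$,
\[
\Cov_q(h_u,a[q])\le\Cov_q(h_u,a[r_u])=\tfrac12(q\cdot x^u)^2\Cov_{r_u}(h_u,a[r_u])\le2\Cov_{r_u}(h_u,a[r_u]).
\]
Up to a constant, $h$ is a non-negative combination of $h_2$ and $h_3$. As covariances of increasing functions are non-negative, $M(q)\le2[M(r_2)+M(r_3)]$. So \eqref{eq:path} gives $\gamma(1,1,1)\le2[\gamma(x^2)+\gamma(x^3)]$. Dividing by $8$ gives $G(\pi')\le G(\pi)$.

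\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aigner, D. J. and G. G. Cain (1977). Statistical theories of discrimination in labor markets. \emph{Industrial and Labor Relations Review} 30.

Arrow, K. J. (1973). The theory of discrimination. In O. Ashenfelter and A. Rees (eds.), \emph{Discrimination in Labor Markets}. Princeton University Press.

Bardhi, A., Y. Guo and B. Strulovici (2020). Early-career discrimination: spiraling or self-correcting? Working paper.

Barto\v s, V., M. Bauer, J. Chytilov\'a and F. Mat\v ejka (2016). Attention discrimination: theory and field experiments with monitoring information acquisition. \emph{American Economic Review} 106.

Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24.

Bohren, J. A., A. Imas and M. Rosenberg (2019). The dynamics of discrimination: theory and evidence. \emph{American Economic Review} 109.

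Brooks, B., A. Frankel and E. Kamenica (2024). Comparisons of signals. \emph{American Economic Review} 114.

Chambers, C. P. and F. Echenique (2021). A characterisation of `Phelpsian' statistical discrimination. \emph{Economic Journal} 131.

Coate, S. and G. C. Loury (1993). Will affirmative-action policies eliminate negative stereotypes? \emph{American Economic Review} 83.

Escud\'e, M., P. Onuchic, L. Sinander and Q. Valenzuela-Stookey (2026). Misperception and informativeness in statistical discrimination. arXiv:2508.20053, version of 18 June 2026.

Gibbons, R. and M. Waldman (1999). A theory of wage and promotion dynamics inside firms. \emph{Quarterly Journal of Economics} 114.

Heckman, J. J. and P. Siegelman (1993). The Urban Institute audit studies: their methods and findings. In M. Fix and R. Struyk (eds.), \emph{Clear and Convincing Evidence}. Urban Institute Press.

Kartik, N., F. X. Lee and W. Suen (2021). Information validates the prior: a theorem on Bayesian updating and applications. \emph{American Economic Review: Insights} 3.

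Lazar Reich, C. (2021). Affirmative action vs.\ affirmative information. arXiv:2102.10019.

Lehmann, E. L. (1988). Comparing location experiments. \emph{Annals of Statistics} 16.

Milgrom, P. R. (1981). Good news and bad news: representation theorems and applications. \emph{Bell Journal of Economics} 12.

Phelps, E. S. (1972). The statistical theory of racism and sexism. \emph{American Economic Review} 62.

\endgroup
\end{document}
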